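\documentclass[aps,prd,10pt,amsfonts,amssymb,amsmath,nofootinbib,a4paper,eqsecnum]{revtex4}

\begin{document}

\title{Free fall of strongly self-gravitating bodies\\
and the equivalence principle in Nordstr\"om's theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The strong equivalence principle requires that a body, however tightly bound by
its own gravity, fall like a test particle and attract other bodies in proportion
to its total energy.

I derive both properties from the initial value problem of Nordstr\"om's theory,
with no weak-field expansion. A small body released close to its ground state in
a time-dependent external field stays localised and follows a geodesic, and its
active mass stays equal to its inertial mass. The errors are bounded by the
initial data, with constants independent of the compactness and composition of
the body. For a ground state star of radius $a$ and mass $M$ they are of relative
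order $a^2/L^2+GM/Lc^2$, where $L$ is the scale of the external field. The bounds
hold for causal perfect fluids as long as the solution exists, and for a boson
star with no such proviso.

I also show that the inertial and gravitational masses of an isolated radiating
system differ by an exact time derivative, and that the Nordstr\"om-Katz
superpotential, whose charge was thought to contain an arbitrary constant, gives
the inertial mass unambiguously.
\end{abstract}
\maketitle

\section{Introduction}

Nordstr\"om's final theory \cite{Nord} is the standard example of a theory of
gravity other than General Relativity which obeys the strong equivalence
principle, see e.g. \cite{DEF}. For an isolated stationary system, the equality
of the inertial mass $M_{\rm in}$ and the active gravitational mass $M_{\rm g}$
follows from von Laue's theorem, an argument which goes back to Nordstr\"om and
Einstein, see \cite{Norton}. (A time-averaged version, for negligible
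self-energy, is in \cite{HN}.) Deruelle \cite{Der} checked the equality
numerically for strongly bound stars of constant density and looked for a general
proof in the metric formulation. The superpotential she built gives
$M_{\rm in}=M_{\rm g}(1-\alpha)/3$, where $\alpha$ depends on a Lagrange
multiplier which the field equations do not determine (see also \cite{ORW}), and
she inferred $\alpha=-2$ from her numerical example.

The principle, however, is mainly a statement about bodies which {\sl fall}, and
here much less has been proved. Di Casola, Liberati and Sonego \cite{DLS} propose
to test it by looking for a stress-energy tensor which includes self-gravity and
is conserved with respect to the external metric. Their test is perturbative,
assumes an extension of the Geroch-Jang theorem and, as they point out, does not
apply to Nordstr\"om's theory. The general theorems on geodesic motion
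\cite{GJ,GW} start from a family of solutions which is assumed to remain
concentrated on a worldline. Results which do not assume this exist in General
Relativity, where the problem is much harder. Stuart and Yang \cite{SY} treat
solitons whose self-gravity vanishes with their size, and Hintz \cite{Hintz}
constructs by gluing particular solutions in which a small black hole follows a
geodesic. I know of no result, in either theory, on the initial value problem for
a strongly self-gravitating material body in free fall.

I give such a result here for Nordstr\"om's theory, see Eqs.~(\ref{main1}) and
(\ref{main2}). It applies to all initial data whose energy is localised and close
to the minimum allowed by their particle number, even if binding cancels nearly
all of the rest mass. On the way I obtain the exact relation between $M_{\rm in}$
and $M_{\rm g}$ for a radiating system, Eq.~(\ref{virial}). I then return to the
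superpotential of \cite{Der} and remove its ambiguity, Eq.~(\ref{katz}).

\section{The field equations of a body in an external field}

I set $c=1$ and use the signature $(-,+,+,+)$. Matter couples to the Jordan
metric $g_{\mu\nu}=\phi^2\ell_{\mu\nu}$, where $\ell_{\mu\nu}$ is flat and
$\phi=1+\Phi$ in the notation of \cite{Der}. Since $R=-6\phi^{-3}\Box\phi$, the
field equation $R=24\pi G\,T_{\rm tot}$ reads
$\Box\phi=-4\pi G\phi^3T_{\rm tot}$.

Consider a body which interacts with the rest of the world through gravity only.
Let $T_{\mu\nu}$ be its Jordan frame stress-energy tensor and $T$ its trace. The
operator $\Box$ being linear, we may split off an external field $\bar\phi$,
which accounts for all other sources and for incoming waves, and write
\begin{equation}
\Box(\phi-\bar\phi)=-4\pi G\,\phi^3T\qquad,\qquad\nabla^\mu T_{\mu\nu}=0\,.
\label{eom}
\end{equation}
No approximation is involved: if the other sources react to the body, $\bar\phi$
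is the field they actually produce. I assume that $\bar\phi$ is smooth and
positive and that, over finite time intervals, $\ln\bar\phi$ and its gradient are
bounded and $\Box\bar\phi$ vanishes outside a bounded region.

Introduce the external metric and the self-field $\varphi$ by
\begin{equation}
\bar g_{\mu\nu}=\bar\phi^2\ell_{\mu\nu}\qquad,\qquad
g_{\mu\nu}=\psi^2\bar g_{\mu\nu}\qquad,\qquad\psi=1+\varphi\,.
\end{equation}
From now on indices are moved with $\bar g_{\mu\nu}$, but $T$ still denotes
$g^{\mu\nu}T_{\mu\nu}$. By the conformal covariance of $\Box-R/6$,
Eqs.~(\ref{eom}) become
\begin{equation}
\left(\bar\Box-\tfrac16\bar R\right)\varphi=4\pi G\rho\qquad,\qquad
\bar\nabla^\mu(\psi^2T_{\mu\nu})=-\rho\,\partial_\nu\varphi
\qquad\hbox{with}\qquad\rho=-\psi^3T\,.
\label{self}
\end{equation}
Thus $\rho$ is the density of active gravitational mass. The total stress-energy
tensor of the body, self-field included, is
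\begin{equation}
\tau_{\mu\nu}=\psi^2T_{\mu\nu}+\frac1{4\pi G}\left[\partial_\mu\varphi\,
\partial_\nu\varphi-\tfrac12\bar g_{\mu\nu}(\partial\varphi)^2\right].
\label{tau}
\end{equation}
Its divergence is $(\bar\Box\varphi/4\pi G-\rho)\partial_\nu\varphi$ and its
trace is $\tau=-\rho-\rho\varphi-(\partial\varphi)^2/4\pi G$. Using (\ref{self})
and setting $q^2=\varphi^2/8\pi G$ we get two exact identities,
\begin{equation}
\bar\nabla^\mu\tau_{\mu\nu}=\tfrac16\bar R\,\partial_\nu q^2\qquad,\qquad
\rho=-\tau-\left(\bar\Box-\tfrac13\bar R\right)q^2\,.
\label{ids}
\end{equation}
Away from the external sources $\bar R=0$, so that $\tau_{\mu\nu}$ is a
non-perturbative instance of the conserved tensor sought in
\cite{DLS}.\footnote{In flat spacetime the second identity says that the improved
tensor of Callan, Coleman and Jackiw \cite{CCJ} is traceless.}

If $T_{\mu\nu}$ obeys the dominant energy condition, as I shall suppose, so does
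$\tau_{\mu\nu}$. For any unit timelike vector $n^\mu$, and in an orthonormal frame
containing it, we then have
\begin{equation}
|\tau_{\hat\mu\hat\nu}|\leq e\qquad,\qquad|\partial_{\hat\mu}q|^2\leq e
\qquad\hbox{where}\qquad e=\tau_{\mu\nu}n^\mu n^\nu\,.
\label{dec}
\end{equation}

\section{The two masses of an isolated radiating system}\label{sec:iso}

Let us first switch off the external field, so that $\bar\phi=1$, $\psi=\phi$,
$\varphi=\Phi$, and use minkowskian coordinates $(t,x^i)$. Equations (\ref{self})
and (\ref{ids}) give
\begin{equation}
\partial_\mu\tau^{\mu\nu}=0\qquad,\qquad\tau=-\frac{\Box\phi^2}{8\pi G}\,.
\label{flat}
\end{equation}
Suppose that matter stays in $r\leq a$ and that $\Phi$ is its retarded potential.
Set $u=t-r$ and $k^\mu=(1,x^i/r)$, and let a prime denote $k^\mu\partial_\mu$,
that is $\partial_r$ at fixed $u$. Far away $r\Phi$ is a smooth function of $u$,
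$1/r$ and the angles, and for $r>a$ its angular average depends on $u$ only. The
gravitational mass and the inertial (Bondi) mass at retarded time $u$ are defined
by
\begin{equation}
\langle\Phi\rangle=-\frac{GM_{\rm g}(u)}r\qquad,\qquad
M_{\rm in}(u)=\int_u(\tau^{00}-\tau^{0r})\,d^3x\,,
\end{equation}
the integral being taken on the outgoing light cone.

To compare them consider the current
$J^\mu=-r\tau^{\mu0}+x_i\tau^{\mu i}+\partial^\mu\phi^2/8\pi G$. By (\ref{flat})
its divergence is $\tau^{00}-\tau^{0r}$. In the coordinates $(u,x^i)$ this
divergence reads $\partial_u(J^0-J^r)+\partial_iJ^i$, with
\begin{equation}
J^0-J^r=-r\tau_{\mu\nu}k^\mu k^\nu-\frac{(\phi^2)'}{8\pi G}\qquad,\qquad
J^r=r\tau^{r\nu}k_\nu+\frac{(\phi^2)'-\partial_u\phi^2}{8\pi G}\,.
\end{equation}
Integrate over the portion $r\leq r_0$ of the cone, and use
$\oint(\phi^2-1)\,dS=\int[(\phi^2)'+2(\phi^2-1)/r]\,d^3x$ to transform the flux
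of $\partial_u\phi^2$. This yields
\begin{equation}
\int(\tau^{00}-\tau^{0r})\,d^3x=
\oint\left[r\tau^{r\nu}k_\nu+\frac{(\phi^2)'}{8\pi G}\right]dS
-\frac d{du}\int\left[r\tau_{\mu\nu}k^\mu k^\nu
+\frac{(\phi^2)'+(\phi^2-1)/r}{4\pi G}\right]d^3x\,.
\end{equation}
Outside matter $8\pi G\,\tau^{r\nu}k_\nu=\phi'^2-|\partial_\perp\phi|^2$, where
$\partial_\perp$ is the gradient along the sphere. No $u$-derivative appears and
this quantity is ${\cal O}(r^{-4})$, so the surface term tends to $M_{\rm g}(u)$
as $r_0\to\infty$. In the last integral the field contributes $\phi'^2/4\pi G$ to
$\tau_{\mu\nu}k^\mu k^\nu$, which completes a square. Hence
\begin{equation}
M_{\rm g}(u)-M_{\rm in}(u)=\frac{d{\cal V}}{du}\qquad\hbox{with}\qquad
{\cal V}=\int_u\left[r\phi^2T_{\mu\nu}k^\mu k^\nu
+\frac{[(r\phi)']^2-1}{4\pi G\,r}\right]d^3x\,.
\label{virial}
\end{equation}
Here the angular integration is done first. The integral converges, locally
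uniformly in $u$, because $(r\phi)'-1=(r\Phi)'$ is ${\cal O}(r^{-2})$ and has
zero average for $r>a$.

Equation (\ref{virial}) holds whatever the strength of the field and of the
radiation. For a stationary system ${\cal V}$ is constant and we recover the
classical equality $M_{\rm g}=M_{\rm in}$. If $\phi^2T_{\mu\nu}$, $\rho$ and
$\partial_t\rho$ are merely bounded, the retarded integral shows that
$(1+r^2)(r\Phi)'$ is bounded, and therefore so is ${\cal V}$. {\sl The averages
of $M_{\rm g}$ and $M_{\rm in}$ over an interval $[u_1,u_2]$ then differ by
${\cal O}(1/(u_2-u_1))$.}

\section{Approximate conservation laws in a freely falling frame}\label{sec:frame}

We now restore the external field. Let $\gamma$ be a timelike geodesic of
$\bar g_{\mu\nu}$, with proper time $0\leq t\leq t_*$, where $t_*$ is finite but
need not be small. Take as unit of length some scale $L$ of the external field.
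Fermi coordinates around $\gamma$ can be extended to coordinates
$(t,x^i)\in[0,t_*]\times\mathbb R^3$, see Appendix \ref{app:coord}, in which
$\gamma$ is the line $r\equiv|x|=0$ and
\begin{equation}
\begin{gathered}
d\bar s^2=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)\quad,\quad
N-|\beta|\geq1/C\quad,\quad h_{ij}\geq\delta_{ij}/C\,,\\
|\bar g_{\mu\nu}-\eta_{\mu\nu}|+|\partial_t\bar g_{\mu\nu}|\leq Cw
\qquad\hbox{with}\qquad w=\frac{r^2}{1+r^2}\,.
\end{gathered}
\label{coord}
\end{equation}
From now on $C$, and the constants implied by ${\cal O}$, depend {\sl only on
$\bar g_{\mu\nu}$, $\gamma$ and $t_*$} (and on the test function, when there is
one). They never depend on the body.

Let $n^\mu$ be the unit normal to the slices, $dV=\sqrt h\,d^3x$,
$j_i=-\tau_{\mu i}n^\mu$ and $y_i=x^i/(1+r^2)$. The inertial mass, mass dipole,
momentum and spin of the body in this frame, and its spread about $\gamma$, are
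\begin{equation}
M_{\rm in}=\int\!e\,dV\ ,\quad{\cal X}_i=\int\!y_i\,e\,dV\ ,\quad
{\cal P}_i=\int\!j_i\,dV\ ,\quad{\cal S}_{ik}=\int(y_ij_k-y_kj_i)\,dV\ ,\quad
I=\int\!w\,e\,dV\,.
\end{equation}
The centre of mass is at ${\cal X}_i/M_{\rm in}$, and the energy lying beyond a
distance $d\leq1$ from $\gamma$ is at most $2I/d^2$.

I consider solutions whose energy is bounded on $[0,t_*]$ and for which $q$
vanishes at infinity, in the sense that $q\in L^6$. The currents used below are
bounded by $Ce$ at large $r$, and so have no flux at infinity. The only
properties needed are (\ref{dec}) and the identities (\ref{ids}) in the sense of
distributions.

The terms in $q^2$ are controlled by a Hardy inequality. Since
$\partial_iy_i\geq1/(1+r^2)$, an integration by parts gives
$\int q^2(1+r^2)^{-1}d^3x\leq2\int r|q\,\partial_rq|(1+r^2)^{-1}d^3x$. By the
Cauchy-Schwarz inequality and (\ref{dec}),
\begin{equation}
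\int\frac{q^2}{1+r^2}\,d^3x\leq4\int w\,(\partial_rq)^2\,d^3x\leq CI\,.
\label{hardy}
\end{equation}

For any vector $\xi^\mu$ the first identity (\ref{ids}) implies
\begin{equation}
\bar\nabla^\mu\left(\tau_{\mu\nu}\xi^\nu-\tfrac16\bar R\,q^2\xi_\mu\right)
=\tfrac12\tau^{\mu\nu}{\cal L}_\xi\bar g_{\mu\nu}
-\tfrac16q^2\,\bar\nabla_\mu(\bar R\,\xi^\mu)\,.
\label{div}
\end{equation}
Let $\xi$ be $\partial_t$, or a vector with bounded spatial support such that
${\cal L}_\xi\bar g_{\mu\nu}={\cal O}(w)$. Integrate (\ref{div}) between two
slices and recall that $\bar R$ has bounded support. Then (\ref{dec}) and
(\ref{hardy}) give
\begin{equation}
|Q_\xi(t)-Q_\xi(0)|\leq C\left[I(0)+I(t)+\int_0^tI\,dt'\right]
\qquad\hbox{where}\qquad Q_\xi=\int\tau_{\mu\nu}n^\mu\xi^\nu\,dV\,.
\label{balance}
\end{equation}
In particular $Q_{\partial_t}=\int(Ne-\beta^ij_i)\,dV=M_{\rm in}+{\cal O}(I)$, so
that $|M_{\rm in}(t)-M_{\rm in}(0)|$ obeys the same bound.

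\section{Passive and active masses of a localised body}\label{sec:masses}

In this section the body is arbitrary. It may for instance be a tight binary. We
shall bound its departures from the equivalence principle by
\begin{equation}
\Delta=|{\cal X}(0)|+|{\cal P}(0)|+|{\cal S}(0)|+\sup_{0\leq t\leq t_*}I(t)\,.
\end{equation}

\subsection{Motion of the centre of mass}

We need the approximate Killing vectors of Dixon and Harte \cite{DH}, which are
easily written down in Fermi coordinates. In this paragraph indices are lowered
with $\eta_{\mu\nu}$ and a dot is $d/dt$. Take
\begin{equation}
\xi_0=-\dot Z_jx^j+\tfrac12c_{0jk}x^jx^k\qquad,\qquad
\xi_i=Z_i+\omega_{ij}x^j+\tfrac12c_{ijk}x^jx^k\,,
\end{equation}
where the coefficients depend on $t$ and $\omega_{ij}=-\omega_{ji}$, and multiply
by a cutoff equal to 1 near $r=0$. By (\ref{coord}),
\begin{equation}
{\cal L}_\xi\bar g_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu
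+b_{\mu\nu j}x^j+{\cal O}(r^2)\qquad\hbox{with}\qquad
b_{\mu\nu j}=Z_k\,\partial_k\partial_j\bar g_{\mu\nu}\big|_{r=0}\,.
\end{equation}
The terms of order zero cancel, and those linear in $x$ vanish if
\begin{equation}
\ddot Z_j=\tfrac12b_{00j}\ ,\quad\dot\omega_{ij}=-b_{0[ij]}\ ,\quad
c_{0ij}=-b_{0(ij)}\ ,\quad c_{ijk}=-\tfrac12(b_{ijk}+b_{ikj}-b_{jki})\,.
\label{ode}
\end{equation}
Then (\ref{balance}) applies, with
\begin{equation}
Q_\xi=\dot Z_i{\cal X}_i-Z_i{\cal P}_i+\tfrac12\omega_{ij}{\cal S}_{ij}
+{\cal O}(I)\,.
\end{equation}
The first two equations (\ref{ode}) form a linear differential system, so
$Z_i$, $\dot Z_i$ and $\omega_{ij}$ can be prescribed at any chosen time $t$.
Taking one of them equal to 1 and the others to 0 isolates each component of
${\cal X}$, ${\cal P}$ and ${\cal S}$ at that time. Therefore, for
$0\leq t\leq t_*$,
\begin{equation}
|M_{\rm in}(t)-M_{\rm in}(0)|+|{\cal X}(t)|+|{\cal P}(t)|+|{\cal S}(t)|
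\leq C\Delta\,.
\label{passive}
\end{equation}

\subsection{The source of the field}

Let $f$ be a smooth function with compact support in $0<t<t_*$, and write
$f=f_0(t)+f_i(t)x^i+{\cal O}(r^2)$. Set $d\Omega=N\,dt\,dV$. The second identity
(\ref{ids}), integrated by parts, and (\ref{hardy}) give
\begin{equation}
\int f\rho\,d\Omega=-\int f\tau\,d\Omega+{\cal O}(\Delta)\,.
\end{equation}
To eliminate the stresses from $\tau$ use, again with a cutoff, the vector
\begin{equation}
\xi^0=\tfrac12\dot f_0\,r^2\qquad,\qquad
\xi^i=(f_0+f_kx^k)\,x^i-\tfrac12f_i\,r^2\,.
\end{equation}
Up to ${\cal O}(r^2)$, the $00$ and $0i$ components of ${\cal L}_\xi\bar g$
vanish and the $ij$ components are $2f\delta_{ij}$. Hence
$\frac12{\cal L}_\xi\bar g_{\mu\nu}=f(\bar g_{\mu\nu}+n_\mu n_\nu)+{\cal O}(w)$.
As $\xi$ has compact support, the integral of (\ref{div}) gives
$\int f(\tau+e)\,d\Omega={\cal O}(\Delta)$.

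Finally $Nf=f_0+f_iy_i+{\cal O}(w)$, so that
$\int Nfe\,dV=f_0M_{\rm in}+f_i{\cal X}_i+{\cal O}(I)$. With (\ref{passive}) we
arrive at
\begin{equation}
\left|\int f\rho\,d\Omega-M_{\rm in}(0)\int_\gamma f\,dt\right|\leq C\Delta\,.
\label{active}
\end{equation}

A body for which $\Delta\ll M_{\rm in}$ thus follows $\gamma$, and enters the
field equation (\ref{self}) as a point particle whose active mass is its inertial
mass. But $\Delta$ involves the whole history of the body, and nothing so far
prevents it from exploding or radiating away its mass. We must now bound $I(t)$
by initial data.

\section{Free fall as an initial value problem}\label{sec:cauchy}

To spread, a body needs kinetic energy, and a body close to its ground state has
little to spare. Suppose that the energy density splits into non-negative
``static'' and ``kinetic'' parts such that, on every slice,
\begin{equation}
e=U+K\qquad,\qquad|j|^2\leq4eK\qquad,\qquad\int U\,dV\geq M-CI\,,
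\label{hyp}
\end{equation}
where $|j|^2=h^{ik}j_ij_k$ and $M$ is a constant. In the next two sections I show
that (\ref{hyp}) holds for {\sl every} state of a fluid or of a boson field, $M$
being the lowest energy that the same number of particles can have in isolation.
The way in which I combine this lower bound with a weighted energy estimate is
borrowed from Jerrard's work on topological defects \cite{Jer}.

Set ${\cal K}=\int K\,dV$. By (\ref{hyp}), ${\cal K}\leq M_{\rm in}-M+CI$, and
(\ref{balance}) gives
\begin{equation}
{\cal K}(t)\leq|M_{\rm in}(0)-M|+C\left[I(0)+I(t)+\int_0^tI\,dt'\right].
\label{Kbound}
\end{equation}

Consider next $\xi=w\,\partial_t$. Its charge $\int w(Ne-\beta^ij_i)\,dV$ lies
between $I/C$ and $CI$, because $|j|\leq e$ and $N-|\beta|\geq1/C$. The
divergence of the corresponding current is
\begin{equation}
\bar\nabla^\mu(\tau_{\mu\nu}\xi^\nu)=
\tfrac12w\,\tau^{\mu\nu}\partial_t\bar g_{\mu\nu}
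+\tfrac13w\bar R\,q\,\partial_tq+\tau^i{}_0\,\partial_iw\,.
\end{equation}
The first term is bounded by $Cwe$ and the second by $C[we+q^2/(1+r^2)]$. In the
third, $\tau^i{}_0=-j_i+{\cal O}(we)$ and $|\partial_iw|\leq2\sqrt w$, while
(\ref{hyp}) implies
\begin{equation}
\sqrt w\,|j|\leq2\sqrt{weK}\leq we+K\,.
\label{cs}
\end{equation}
Integrating, and using (\ref{hardy}), we obtain
\begin{equation}
I(t)\leq CI(0)+C\int_0^t(I+{\cal K})\,dt'\,.
\label{Ibound}
\end{equation}

Let us introduce a quantity which depends on the initial data alone,
\begin{equation}
\Delta_0=|M_{\rm in}(0)-M|+I(0)+|{\cal X}(0)|+|{\cal P}(0)|\,.
\end{equation}
Inserting (\ref{Kbound}) into (\ref{Ibound}) gives
$I(t)\leq C\Delta_0+C\int_0^tI\,dt'$. By Gr\"onwall's lemma $I\leq C\Delta_0$ on
$[0,t_*]$, and then ${\cal K}\leq C\Delta_0$ by (\ref{Kbound}). Moreover
(\ref{cs}) gives $|{\cal S}(0)|\leq C[I(0)+{\cal K}(0)]$. Hence
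$\Delta\leq C\Delta_0$, and the estimates of section \ref{sec:masses} become the
main result of this paper.

{\sl For matter obeying (\ref{hyp}), every solution satisfies, for
$0\leq t\leq t_*$ and for every test function $f$,}
\begin{gather}
|M_{\rm in}(t)-M|+|{\cal X}(t)|+|{\cal P}(t)|+I(t)+{\cal K}(t)\leq C\Delta_0\,,
\label{main1}\\
\left|\int f\rho\,d\Omega-M\int_\gamma f\,dt\right|\leq C\Delta_0\,,
\label{main2}
\end{gather}
{\sl with constants which do not depend on the mass, size, composition or binding
energy of the body.}

If $\Delta_0\ll M$ the body therefore stays together, falls along $\gamma$, and
has inertial and active masses equal to $M$, all with relative error
${\cal O}(\Delta_0/M)$. The self-field $\varphi$ was nowhere supposed to be
small. Nor did we need the ground state to be unique or non-degenerate, or even
the lowest energy $M$ to be attained.

\section{The example of a perfect fluid star}

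Let the fluid have energy density $\epsilon(n_{\rm b},s)$, where $n_{\rm b}$ is
the density of conserved baryons and $s$ the entropy per baryon. Its pressure is
$p=n_{\rm b}\epsilon'-\epsilon$, a prime now denoting
$\partial/\partial n_{\rm b}$. I assume only that
\begin{equation}
0\leq p\leq\epsilon\qquad,\qquad(\partial p/\partial\epsilon)_s\leq1\qquad,\qquad
\epsilon(n_{\rm b},s)\geq\epsilon(n_{\rm b},0)\equiv\epsilon_0(n_{\rm b})\,.
\label{eos}
\end{equation}
Let $\Gamma$ be the Lorentz factor of the fluid with respect to $n^\mu$. The
baryon number is ${\cal N}=\int B\,dV$ with $B=\psi^3n_{\rm b}\Gamma$, and the
fluid contributes to $e$ and $j_i$
\begin{equation}
e_{\rm m}=\psi^4[\epsilon+(\epsilon+p)(\Gamma^2-1)]\qquad,\qquad
|j_{\rm m}|^2=\psi^8(\epsilon+p)^2\,\Gamma^2(\Gamma^2-1)\,.
\end{equation}
Define
\begin{equation}
U=\psi^4\epsilon_0(B/\psi^3)+\frac{h^{ij}\partial_i\psi\,\partial_j\psi}{8\pi G}\,.
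\end{equation}
Call ${\cal U}[B,\psi]$ the integral of this expression in euclidean space, and
let $M({\cal N})$ be its infimum over all $B\geq0$ with $\int B\,d^3x={\cal N}$
and all $\psi>0$ with $\psi-1\in L^6$.

Let us check (\ref{hyp}). The causality condition in (\ref{eos}) reads
$n_{\rm b}\epsilon''\leq\epsilon'$. Hence, at fixed $s$,
$\epsilon'(zn_{\rm b})\leq z\,\epsilon'(n_{\rm b})$ for $z\geq1$, and by
integration
$\epsilon(\Gamma n_{\rm b})-\epsilon(n_{\rm b})\leq\frac12(\epsilon+p)(\Gamma^2-1)$.
It follows that
\begin{equation}
K_{\rm m}\equiv e_{\rm m}-\psi^4\epsilon_0(\Gamma n_{\rm b})
\geq\tfrac12\psi^4(\epsilon+p)(\Gamma^2-1)\,.
\end{equation}
Since $p\leq\epsilon$ we also have
$e_{\rm m}\geq\frac12\psi^4(\epsilon+p)\Gamma^2$, so that
$|j_{\rm m}|^2\leq4e_{\rm m}K_{\rm m}$. The field satisfies the same inequality
with $K_{\rm g}=(n^\mu\partial_\mu\psi)^2/8\pi G$. By the Cauchy-Schwarz
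inequality so does the sum, with $K=K_{\rm m}+K_{\rm g}$.

For the last condition in (\ref{hyp}) use $(\sqrt h\,B,\psi)$ as a trial
configuration. From $0\leq n_{\rm b}\epsilon_0'\leq2\epsilon_0$ we get
$\epsilon_0(zn_{\rm b})\leq\max(1,z^2)\,\epsilon_0(n_{\rm b})$. With
(\ref{coord}) this gives
\begin{equation}
M\leq{\cal U}[\sqrt h\,B,\psi]\leq\int(1+Cw)\,U\,dV\leq\int U\,dV+CI\,.
\label{trial}
\end{equation}
{\sl Equations (\ref{main1}) and (\ref{main2}) thus hold, with the same
constants, for all equations of state (\ref{eos})}, as long as the solution
exists with $\psi>0$.
\medskip

The baryons themselves stay near $\gamma$. Dilating a configuration by a factor
$z\geq1$ multiplies its baryon number by $z^3$ and ${\cal U}$ by at most $z^3$.
Hence $M({\cal N}')\geq M({\cal N})\,{\cal N}'/{\cal N}$ for
${\cal N}'\leq{\cal N}$. Let ${\cal N}'$ be the number of baryons in $r>2d$, with
$d\leq1$. As a trial configuration keep these baryons only, and replace $\varphi$
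by $\zeta\varphi$, where $\zeta$ rises linearly from 0 at $r=d$ to 1 at $r=2d$.
Hardy's inequality
$\int_{r>d}\varphi^2r^{-2}d^3x\leq4\int_{r>d}(\partial_r\varphi)^2d^3x$ shows that
its energy is at most $C\int_{r>d}e\,dV\leq CI/d^2$. Therefore, if $M>0$,
\begin{equation}
\frac{{\cal N}'}{\cal N}\leq\frac C{d^2}\,\frac{\Delta_0}M\,.
\end{equation}

Let us now evaluate $\Delta_0$. Take an isolated, static and spherical star of
radius $a$ and mass $(1+\eta)M$, with $0\leq\eta\leq1$, so that $\eta=0$ for a
ground state. Release it at rest on $\gamma$, by giving $\sqrt h\,B$, $s$ and
$\psi$ their isolated profiles at $t=0$, with $\Gamma=1$ and
$n^\mu\partial_\mu\psi=0$. (There are no constraint equations to solve.) Then
${\cal P}(0)=0$, ${\cal X}(0)={\cal O}(I(0))$ and
$M_{\rm in}(0)=(1+\eta)M+{\cal O}(I(0))$. By section \ref{sec:iso} the exterior
field is $\varphi=-(1+\eta)GM/r$, so that
$I(0)\leq C[Ma^2+GM^2\int_0^\infty dr/(1+r^2)]$. Restoring $L$ and $c$,
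\begin{equation}
\frac{\Delta_0}M\leq C\left(\eta+\frac{a^2}{L^2}+\frac{GM}{Lc^2}\right).
\label{size}
\end{equation}
The last two terms are of the orders at which quadrupole couplings and the
self-force are expected to appear. The compactness $GM/ac^2$, which would measure
a Nordtvedt effect, is absent.
\medskip

It remains to see that $M$ can be positive and the binding strong. Suppose, as
for a degenerate Fermi gas, that $\epsilon_0$ lies between the larger of
$mn_{\rm b}$ and $kn_{\rm b}^{4/3}$ and their sum. Let $v$ be the volume of the
region $\psi<\frac12$. Sobolev's inequality gives
\begin{equation}
v^{1/3}\leq c_1G\,{\cal U}\,,
\label{sob}
\end{equation}
where $c_1,c_2,\ldots$ are positive numbers. If half of the baryons lie outside
this region, ${\cal U}\geq m{\cal N}/4$. If not, H\"older's inequality gives
${\cal U}\geq k({\cal N}/2)^{4/3}v^{-1/3}$, whence
${\cal U}\geq c_2(k/G)^{1/2}{\cal N}^{2/3}$. Thus $M>0$.

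On the other hand, spread the baryons uniformly in a ball of radius $b$ and let
$\psi$ approach $\max(0,1-b/r)$. The energy tends to
$c_3k{\cal N}^{4/3}/b+b/2G$, so that $M\leq c_4(k/G)^{1/2}{\cal N}^{2/3}$. For
large ${\cal N}$, $M$ is an arbitrarily small fraction of the rest mass
$m{\cal N}$.

\section{The example of a boson star}

For a fluid I had to assume that the solution exists. This is unnecessary if
matter is a complex, conformally coupled field $\sigma$ of mass $m$, for which
$T=-2m^2|\sigma|^2$. In terms of $\theta=\psi\sigma$ the equations of motion are
\begin{equation}
\left(\bar\Box-\tfrac16\bar R\right)\theta=m^2\psi^2\theta\qquad,\qquad
\left(\bar\Box-\tfrac16\bar R\right)\varphi=4\pi G\rho
\qquad\hbox{with}\qquad\rho=2m^2\psi|\theta|^2\,.
\label{boson}
\end{equation}
In flat spacetime this is the Friedberg-Lee-Sirlin model without its potential
\cite{FLS}.\footnote{Equations (\ref{boson}), which I take as the definition of
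the model, remain regular if $\psi$ vanishes somewhere, although the Jordan
metric degenerates there. Nothing in this section requires $\psi>0$.}
In place of (\ref{tau}) we use the canonical tensor,
\begin{equation}
\tau_{\mu\nu}=2\,{\rm Re}\,(\partial_\mu\theta^*\partial_\nu\theta)
+\frac{\partial_\mu\varphi\,\partial_\nu\varphi}{4\pi G}
-\bar g_{\mu\nu}\left[\partial^\alpha\theta^*\partial_\alpha\theta
+\frac{(\partial\varphi)^2}{8\pi G}+m^2\psi^2|\theta|^2\right],\qquad
q^2=\frac{\varphi^2}{8\pi G}+|\theta|^2\,.
\end{equation}
It obeys the dominant energy condition and (\ref{dec}). Its divergence is
$\frac16\bar R\,\partial_\nu q^2$ by (\ref{boson}). Since
$(\bar\Box-\frac13\bar R)|\theta|^2=2\partial^\alpha\theta^*\partial_\alpha\theta
+2m^2\psi^2|\theta|^2$, the second identity (\ref{ids}) holds as well.

The conserved charge is ${\cal N}=\int B\,dV$ with
$B=2\,{\rm Im}(\theta^*\partial_n\theta)$ and $\partial_n=n^\mu\partial_\mu$.
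Write $\theta=Ae^{i\vartheta}$, denote spatial gradients by $\vec\partial$, and
set
\begin{equation}
U=\frac{B^2}{4A^2}+|\vec\partial A|^2+m^2\psi^2A^2
+\frac{|\vec\partial\psi|^2}{8\pi G}\qquad,\qquad
K=(\partial_nA)^2+A^2|\vec\partial\vartheta|^2+\frac{(\partial_n\psi)^2}{8\pi G}\,.
\end{equation}
(On the set where $\theta=0$ one has $\vec\partial\theta=0$ almost everywhere,
and $|\partial_n\theta|^2$ is counted in $K$.) Then $e=U+K$ and
\begin{equation}
j_i=-2\left(\partial_nA\,\partial_iA+A^2\partial_n\vartheta\,\partial_i\vartheta
+\frac{\partial_n\psi\,\partial_i\psi}{8\pi G}\right),
\end{equation}
so that $|j|^2\leq4UK$. Let $M$ be the infimum of the euclidean integral
${\cal U}[B,A,\psi]$ of $U$ at fixed ${\cal N}>0$. The argument (\ref{trial})
applies unchanged, and (\ref{hyp}) is established.

The mass $M$ is positive. Indeed ${\cal N}^2\leq4\,{\cal U}\int A^2d^3x$, while
(\ref{sob}) and the inequalities of H\"older and Sobolev give
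\begin{equation}
\int A^2d^3x\leq\frac{4\,{\cal U}}{m^2}+v^{2/3}\|A\|_{L^6}^2
\leq\frac{4\,{\cal U}}{m^2}+c_5G^2\,{\cal U}^3\,.
\end{equation}
For an upper bound take $\psi=\max(0,1-b/r)$, $B\propto A^2$, and for $A$ the
lowest Dirichlet mode of the ball $r<b$. With the best amplitude,
${\cal U}=\pi{\cal N}/b+b/2G$. Therefore
\begin{equation}
0<\frac M{m{\cal N}}\leq\left(\frac{2\pi}{Gm^2{\cal N}}\right)^{1/2}.
\label{bind}
\end{equation}

Existence follows from the classical argument for cubic wave equations
\cite{Jor}. By Sobolev's inequality and (\ref{hardy}), the undifferentiated terms
of (\ref{boson}) define a map from $(\varphi,\theta)\in\dot H^1\times H^1$ to
$L^2$ which is Lipschitz on bounded sets. There is thus a unique solution, smooth
if the data are smooth, for as long as $M_{\rm in}$ and $\|\theta\|_{L^2}$ stay
bounded. Now (\ref{ids}), (\ref{dec}) and (\ref{hardy}) give
$|dQ_{\partial_t}/dt|\leq CQ_{\partial_t}$, which bounds $M_{\rm in}$. This in
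turn bounds $\|\partial_t\theta\|_{L^2}$, and hence $\|\theta\|_{L^2}$. {\sl All
data of finite energy, with $\theta\in L^2$, therefore have a solution on
$[0,t_*]$, and it obeys (\ref{main1}) and (\ref{main2}).}

Finally, $\Delta_0/M$ can be made small at any fixed value of $Gm^2{\cal N}$.
Given $\eta>0$, choose smooth and compactly supported $A$ and $\varphi$ such
that, with $B=2\omega A^2$ and $\omega$ constant, ${\cal U}\leq(1+\eta)M$. Shrink
this configuration by a factor $z\ll1$, with $m\to m/z$, $\omega\to\omega/z$ and
${\cal N}\to z^2{\cal N}$. Both ${\cal U}$ and $M$ are multiplied by $z$, whereas
$Gm^2{\cal N}$ and the depth of the potential $\varphi$ are unchanged. The data
$\theta=A$, $\partial_n\theta=i\omega A/\sqrt h$, $\partial_n\varphi=0$ then have
$\Delta_0/M\leq\eta+o(1)$ as $z\to0$. At fixed ${\cal N}$, $\Delta_0$ is
continuous in the energy norm, so it is also small for all neighbouring data. In
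view of (\ref{bind}), we have open sets of solutions which obey the equivalence
principle to any prescribed accuracy, while binding cancels as large a fraction
of their rest mass as we wish.

\section{The Nordstr\"om-Katz charges}

Let us return to an isolated system, in minkowskian coordinates, and to the
Jordan frame. The gravitational action of \cite{Der} is
$\frac1{2\kappa}\int\sqrt{-g}\,(R+\lambda^{\mu\nu\rho\sigma}C_{\mu\nu\rho\sigma})\,d^4x$.
Here $\kappa=-24\pi G$, and the multiplier $\lambda^{\mu\nu\rho\sigma}$ has the
symmetries of the Weyl tensor $C_{\mu\nu\rho\sigma}$. The field equations are
$C_{\mu\nu\rho\sigma}=0$ and
\begin{equation}
G_{\mu\nu}+(2\nabla^\alpha\nabla^\beta+R^{\alpha\beta})\,
\lambda_{\mu\alpha\nu\beta}=\kappa T_{\mu\nu}\,.
\label{lam}
\end{equation}
The superpotential built in \cite{Der} by Katz's method \cite{Katz} is
\begin{equation}
j^{\mu\nu}=2\nabla^{[\mu}\xi^{\nu]}+2\xi^{[\mu}k^{\nu]}
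+2\lambda^{\mu\nu\rho\sigma}\nabla_\rho\xi_\sigma
+4\xi_\rho\nabla_\sigma\lambda^{\mu\nu\rho\sigma}\,,
\label{sup}
\end{equation}
where $k^\mu$ now stands for
$g^{\mu\rho}\Gamma^\sigma_{\sigma\rho}-g^{\rho\sigma}\Gamma^\mu_{\rho\sigma}
+2\lambda^{\mu\nu\rho}{}_\sigma\Gamma^\sigma_{\nu\rho}$. In these formulas, and
whenever $\lambda$ or $\nabla$ appears, indices are moved with $g_{\mu\nu}$. The
charge is $-\frac1{2\kappa}\oint\hat J^{0i}dS_i$, where $\hat J^{\mu\nu}$ is
$\sqrt{-g}\,j^{\mu\nu}$ minus its value for $\phi=1$, $\lambda=0$. The difficulty
is that (\ref{lam}) gives only nine equations for the ten components of
$\lambda$.

Set $\Lambda^{\mu\nu\rho\sigma}=\phi^6\lambda^{\mu\nu\rho\sigma}$, the indices of
$\Lambda$ being moved with $\ell_{\mu\nu}$. The multiplier term of the action is
conformally invariant, so its contribution to (\ref{lam}) is
$2\phi^{-2}\partial^\alpha\partial^\beta\Lambda_{\mu\alpha\nu\beta}$.\footnote{The
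factor 2, as the case $\phi=1$ shows, should also appear in Eq.~(8.6) of
\cite{Der}.} The Einstein tensor is given by
\begin{equation}
\phi^2G_{\mu\nu}=(\ell_{\mu\nu}\Box-\partial_\mu\partial_\nu)\phi^2
+6\,\partial_\mu\phi\,\partial_\nu\phi-3\,\ell_{\mu\nu}(\partial\phi)^2\,.
\end{equation}
The last two terms are $-\kappa$ times the field part of (\ref{tau}). Hence
(\ref{lam}) takes the Landau-Lifshitz form
\begin{equation}
\partial_\nu\partial_\sigma H^{\mu\nu\rho\sigma}=\kappa\,\tau^{\mu\rho}
\qquad\hbox{with}\qquad H^{\mu\nu\rho\sigma}=2\Lambda^{\mu\nu\rho\sigma}
+(\phi^2-1)(\ell^{\mu\rho}\ell^{\nu\sigma}-\ell^{\mu\sigma}\ell^{\nu\rho})\,.
\label{LL}
\end{equation}
Appendix \ref{app:mult} shows that every smooth solution of Nordstr\"om's
equations admits a smooth $\Lambda$ satisfying (\ref{LL}).

The superpotential is built from the same tensor. With
$\Upsilon_\mu=\partial_\mu\ln\phi$ one has $k^\mu=6\phi^{-2}\ell^{\mu\nu}\Upsilon_\nu$
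and $\nabla_\sigma\lambda_{\mu\nu\rho}{}^\sigma=
(\partial_\sigma+\Upsilon_\sigma)\Lambda_{\mu\nu\rho}{}^\sigma$. Multiplied by
$\sqrt{-g}$, and with all indices now moved with $\ell_{\mu\nu}$, the four terms
of (\ref{sup}) are
\begin{equation}
2\phi^2\left(\partial^{[\mu}\xi^{\nu]}+2\Upsilon^{[\mu}\xi^{\nu]}\right),\quad
12\phi^2\xi^{[\mu}\Upsilon^{\nu]}\,,\quad
2\Lambda^{\mu\nu\rho\sigma}(\partial_\rho+2\Upsilon_\rho)\xi_\sigma\,,\quad
4\xi_\rho(\partial_\sigma+\Upsilon_\sigma)\Lambda^{\mu\nu\rho\sigma}\,.
\end{equation}
The terms in $\Lambda\Upsilon$ cancel, and
\begin{equation}
\hat J^{\mu\nu}=2\xi_\rho\,\partial_\sigma H^{\mu\nu\rho\sigma}
+H^{\mu\nu\rho\sigma}\partial_\rho\xi_\sigma\,.
\label{JH}
\end{equation}
Let $\xi$ be a Killing vector of $\ell_{\mu\nu}$, so that
$\partial_\rho\xi_\sigma$ is constant and antisymmetric. The cyclic identity gives
$2H^{\mu\nu\rho\sigma}\partial_\nu\xi_\rho=-H^{\mu\sigma\nu\rho}\partial_\nu\xi_\rho$.
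The terms in $\partial\xi$ then drop out of the divergence of (\ref{JH}), which
is $\partial_\nu\hat J^{\mu\nu}=2\kappa\,\tau^{\mu\rho}\xi_\rho$. By Gauss'
theorem, for any ball $\Sigma$ of a slice of constant $t$,
\begin{equation}
-\frac1{2\kappa}\oint_{\partial\Sigma}\hat J^{0i}\,dS_i
=-\int_\Sigma\tau^{0\rho}\xi_\rho\,d^3x\,.
\label{katz}
\end{equation}

{\sl The ten Nordstr\"om-Katz charges are thus the same for all multipliers which
are regular inside the sphere. They are the energy, momentum, angular momentum
and mass moment which it encloses.} Neither stationarity, nor symmetry, nor any
fall-off of the multiplier is required.

If $\xi=\partial_t$ and the sphere recedes along an outgoing light cone, the
charge tends to $M_{\rm in}(u)=M_{\rm g}(u)-d{\cal V}/du$. For a static spherical
body (\ref{JH}) gives for the same charge
$M_{\rm g}/3-\lim r^2\langle\partial_\sigma\Lambda_{0r0}{}^\sigma\rangle/3G$,
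which is the expression $M_{\rm g}(1-\alpha)/3$ of \cite{Der}. Therefore
$\alpha=-2$. An exterior multiplier with any other value of $\alpha$ cannot be
continued regularly through the body.

\section{Conclusion}

In Nordstr\"om's theory a body and its own field possess a stress-energy tensor
which has positive energy and which, away from other sources, is exactly
conserved with respect to the external metric. I used it to show that a small
body which starts close to its ground state remains localised, follows a geodesic
and attracts with its inertial mass, with errors that are uniform in its
compactness. The same tensor relates the two masses of a radiating system and
turns out to be the source of the Nordstr\"om-Katz superpotential, which settles
the question left open in \cite{Der}.

These results have limits. The constants grow with the duration $t_*$, so nothing
is said about an inspiral. For fluids the existence of the solution is assumed.
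For bodies far from their ground state, such as rapidly rotating stars or
binaries, I obtained only the conditional bounds (\ref{passive}) and
(\ref{active}). It would be natural to try to treat rotating stars by minimising
the energy at fixed spin.

\appendix

\section{Extension of the Fermi coordinates}\label{app:coord}

Let $(X^0,\vec X)$ be minkowskian coordinates, $\vec X=\vec z(X^0)$ the geodesic
(slightly prolonged at both ends) and $s(X^0)$ its proper time. Let
$(t_{\rm F},x_{\rm F}^i)$ be Fermi normal coordinates near it and set
$D=|\vec X-\vec z(X^0)|$. Since $t_{\rm F}=s$ on $\gamma$, we have
$|t_{\rm F}-s|\leq CD$. Define
\begin{equation}
t=\zeta\,t_{\rm F}+(1-\zeta)\,s\qquad\hbox{so that}\qquad
dt=\zeta\,dt_{\rm F}+(1-\zeta)\,ds+(t_{\rm F}-s)\,d\zeta\,,
\end{equation}
where $\zeta(D)\in[0,1]$ equals 1 near $D=0$ and vanishes outside a thin tube.
The first two terms of $dt$ form a convex combination of timelike covectors of
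the same orientation, which is uniformly timelike. The third is as small as we
wish if $\zeta$ varies slowly with $\ln D$. The level sets of $t$ are therefore
spacelike graphs over $\mathbb R^3$.

For $\partial_t$ take the timelike vector
$\zeta\,\partial/\partial t_{\rm F}+(1-\zeta)\,\partial/\partial X^0$, normalised
so that its action on $t$ is 1. On the slice $t=0$ the $x_{\rm F}^i$ are an
invertible linear function of $\vec X-\vec z(0)$, plus a quadratic remainder.
Cutting off this remainder at a small distance gives a map which is $C^1$-close
to the linear one, and hence a global chart $x^i$. Drag this chart along
$\partial_t$.

Near $\gamma$ these are the Fermi coordinates, in which
$\bar g_{\mu\nu}-\eta_{\mu\nu}$ and $\partial_t\bar g_{\mu\nu}$ are
${\cal O}(r^2)$. Outside a bounded region $t=s(X^0)$ and the $x^i$ are fixed
affine functions of $\vec X$, so (\ref{coord}) follows from the assumptions on
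$\bar\phi$. In between it holds by compactness.

\section{Existence of a regular multiplier}\label{app:mult}

Equation (\ref{LL}) reads
$\partial^\alpha\partial^\beta\Lambda_{\mu\alpha\nu\beta}=S_{\mu\nu}$, where
$2S_{\mu\nu}=\kappa\tau_{\mu\nu}-(\ell_{\mu\nu}\Box-\partial_\mu\partial_\nu)\phi^2$.
By (\ref{flat}), $S_{\mu\nu}$ is symmetric, traceless and conserved. That such a
tensor has a potential of Weyl type is known from the deformation theory of flat
conformal structures \cite{GG}. Here is a direct construction.

First, any smooth vector $v_i$ on $\mathbb R^3$ is the divergence of a symmetric
traceless tensor. Indeed Poisson's equation has a smooth solution for any smooth
source. Solve $\triangle Y_i=v_i$ and $\triangle\chi=\partial_iY_i$, and set
$W_i=Y_i-\frac14\partial_i\chi$. Then
$\partial_iW_j+\partial_jW_i-\frac23\delta_{ij}\partial_kW_k$ has divergence
$v_j$.

We can therefore choose at $t=0$ symmetric traceless tensors $F_{ij}$ and
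$\dot F_{ij}$, and complete them, in such a way that
\begin{equation}
\partial_i\partial_jF_{ij}=-S_{00}\ ,\quad\partial_i\dot F_{ij}=-S_{0j}\ ,\quad
F_{0\nu}=0\ ,\quad\dot F_{00}=0\ ,\quad\dot F_{0j}=\partial_iF_{ij}\,.
\end{equation}
Solve $\Box F_{\mu\nu}=S_{\mu\nu}$ with these data. The trace and the divergence
of $F_{\mu\nu}$ obey the homogeneous wave equation with zero data, and so vanish.
Repeating the construction with $F_{\mu\nu}$ as source gives a symmetric,
traceless and conserved $E_{\mu\nu}$ with $\Box^2E_{\mu\nu}=S_{\mu\nu}$.

Regard $E_{\mu\nu}$ as a metric perturbation. Its linearised Ricci tensor is
$-\frac12\Box E_{\mu\nu}$, and by the Bianchi identities its linearised Weyl
tensor obeys
$\partial^\alpha\partial^\beta C^{(1)}_{\mu\alpha\nu\beta}=-\frac14\Box^2E_{\mu\nu}$.
Hence $\Lambda=-4C^{(1)}$ is a smooth multiplier.

\end{document}
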